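\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The best constant in the Hardy inequality for the Pauli operator]{The best constant in the Hardy inequality for the Pauli operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate from both sides the best constant in the Hardy inequality with weight $(\rho^2+|x|^2)^{-1}$ for the two-dimensional Pauli operator with non-integer flux. For fields supported in the disc of radius $\rho$, its exponential order is given by the distance of the logarithmic potential of the field from the subharmonic functions. This improves a lower bound of Fanelli and Kova\v{r}\'{\i}k. We also prove that, for every field in their class, the best constant equals the Aharonov--Bohm constant once $\rho$ exceeds an explicit radius. Further results concern integer flux and the decay rate of the ground state energy of the Dirichlet Pauli operator with a sign-changing field.
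\end{abstract}

\maketitle

\section{\bf Introduction}

The Laplacian in the plane admits no Hardy weight. Laptev and Weidl \cite{lw} discovered that the magnetic Laplacian $(i\nabla+A)^2$ does. If the field $B=\nabla\times A$ is regular and well localized, and if its normalized flux
\begin{equation}
\alpha=\frac1{2\pi}\int_{\R^2}B\,dx
\end{equation}
is not an integer, then $(i\nabla+A)^2\geq c\,(1+|x|^2)^{-1}$ with some $c>0$. For the Aharonov--Bohm field, which is concentrated at the origin, they found the weight $\mu_\alpha^2|x|^{-2}$, where
\begin{equation}
\mu_\alpha=\dist(\alpha,\Z),
\end{equation}
and the constant $\mu_\alpha^2$ is sharp. Among later developments we mention the extension to all dimensions in \cite{ck} and the study of locally singular weights in \cite{kr}.

We are interested in the Pauli operator, whose two spin components have the quadratic forms
\begin{equation}
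Q_\pm[u]=\int_{\R^2}\big(|(i\nabla+A)u|^2\pm B|u|^2\big)\,dx .
\end{equation}
See \cite{weidl,bk} for its behaviour under negative perturbations. If $\alpha>0$, the component which satisfies a Hardy inequality is $Q_+$. For $\rho>0$ we denote by $C(B;\rho)$ the largest constant such that
\begin{equation}\label{hardy}
Q_+[u]\,\geq\,C(B;\rho)\int_{\R^2}\frac{|u|^2}{\rho^2+|x|^2}\,dx\qquad\forall\,u\in H^1(\R^2).
\end{equation}
The best estimate of $C(B;\rho)$ that we know of is due to Fanelli and Kova\v{r}\'{\i}k \cite[Thm.~2.2]{fk}. Let $\phi$ be the logarithmic potential of $B$, so that $\Delta\phi=B$, and write $\osc f=\sup f-\inf f$. For fields which decay like a power of $|x|$ faster than $|x|^{-2}$, their theorem reads
\begin{equation}\label{fk-bound}
C(B;\rho)\,\geq\,\mu_\alpha^2\,\beta(B;\rho),\qquad
\beta(B;\rho)=\exp\Big(-2\osc\big(\phi-\alpha\log_+(|x|/\rho)\big)\Big).
\end{equation}
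The factor $\beta(B;\rho)$ is always less than one, and it tends to zero exponentially as the field grows. In \cite{fk} the value $\mu_\alpha^2$ is approached along a particular sequence of radial fields. This leaves open how much of the loss in \eqref{fk-bound} is real.

We show that the answer is given by the number
$$
\delta(B)=\sup_{\R^2}\,(\phi-\phi_*),
$$
where $\phi_*$ is the greatest subharmonic minorant of $\phi$. For $0<\alpha\notin\Z$ we prove the following.

(1) If $B$ vanishes for $|x|>\rho$, then
\begin{equation}\label{intro-two}
\mu_\alpha^2\,e^{-2\delta(B)}\ \leq\ C(B;\rho)\ \leq\ \min\big\{\mu_\alpha^2,\ 2^{13}\Lambda^4e^{-2\delta(B)}\big\},
\end{equation}
where $\Lambda=1+\sup\,(\rho^2+|x|^2)^{1/2}|\nabla\phi|$ grows only linearly with the field. In particular $C(B;\rho)=\mu_\alpha^2$ for every non-negative field of this kind, whatever its shape and strength. Both bounds have versions without the support condition, see Theorems \ref{thm-main} and \ref{thm-upper}. The lower one implies \eqref{fk-bound} for all $B$ and $\rho$, and together they give the exact exponential rate of $C(\lambda B;\rho)$ as $\lambda\to\infty$ (Corollary \ref{cor-strong}).

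(2) For every field admitted in \cite{fk}, with no condition on its sign or support, there is an explicit radius $\rho_0$ such that
\begin{equation}\label{intro-sharp}
C(B;\rho)=\mu_\alpha^2\qquad\forall\,\rho\geq\rho_0 .
\end{equation}
This is Theorem \ref{thm-sharp}. It suffices that $B=\mathcal O(|x|^{-2}(\log|x|)^{-\tau})$ with $\tau>3$, and the statement is false for $\tau=3$ (Proposition \ref{prop-tau}).

For integer flux we obtain a logarithmic Hardy inequality with the sharp constant $1/4$ (Theorem \ref{thm-integer}). The inequalities with sharp constants hold unchanged for the magnetic Laplacian (Corollary \ref{cor-schr}). We have not optimized the numerical constants in $\rho_0$, and we do not determine the exact prefactor in \eqref{intro-two}.

As in \cite{fk}, and earlier in \cite{ekp}, we write $Q_+$ as a weighted Cauchy--Riemann integral and replace $\phi$ by a comparable function. In \cite{fk} this function is radial, so that the variables separate. We allow any subharmonic function which is harmonic outside a disc, and the main new step is to show that the full constant $\mu_\alpha^2$ holds for all of them. The upper bound uses H\"ormander's duality argument \cite{ho} and the approximation of weights by logarithms of holomorphic functions \cite{de}. It is a quantitative form of the known principle that weighted $\bar\partial$-estimates force the weight to be subharmonic \cite{be,hi}. A related double obstacle problem governs the number of exponentially small singular values of $\bar\partial$ on a compact Riemann surface, see Hitrik, Sj\"ostrand and Vogel \cite{hsv} and the works of Berman and Finski discussed there. The proof of \eqref{intro-sharp} relies on a decay estimate of Agmon type \cite{ag}.

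In Section \ref{sec-dirichlet} we apply the same method to the Dirichlet Pauli operator on a bounded domain. We find the exponential decay rate of its ground state energy for fields of arbitrary sign, a problem left open by Helffer, Kova\v{r}\'{\i}k and Sundqvist \cite{hks}. The one-dimensional inequalities used in the proofs are collected in Appendix \ref{sec-app}.

\section{\bf Hardy inequalities in the plane}

We work with the following class of real fields. Those of \cite{fk} belong to it for every value of $\tau$.

\begin{assumption}\label{ass}
We have $B\in L^p_{\rm loc}(\R^2)$ for some $p>2$, and for some $\tau>2$
$$
|B(x)|=\mathcal O\big(|x|^{-2}(\log|x|)^{-\tau}\big),\qquad|x|\to\infty .
$$
\end{assumption}

The function
$$
\phi(x)=\frac1{2\pi}\int_{\R^2}B(y)\log|x-y|\,dy
$$
then belongs to $C^1(\R^2)$, and
\begin{equation}\label{phi-asymp}
\phi(x)=\alpha\log|x|+o(1),\qquad|\nabla\phi(x)|=\mathcal O(|x|^{-1}),\qquad|x|\to\infty .
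\end{equation}
To see this, use the pointwise bound on $B$ in the region $|y-x|<|x|/2$. In its complement we have $|x-y|^{-1}\leq2/|x|$ and $\big|\log(|x-y|/|x|)\big|\leq\log(2+|y|)$ for $|x|\geq1$, so dominated convergence applies.

Let $z=x_1+ix_2$ and $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$. We denote open discs by $D(y,r)$ and put $D_r=D(0,r)$. For a real function $\psi$ we set
$$
A_\psi=(-\partial_{x_2}\psi,\partial_{x_1}\psi),\qquad q_\psi[v]=4\int e^{2\psi}|\partial v|^2\,dx .
$$
If $\psi$ is locally Lipschitz, $v\in C_0^\infty$ and $u=e^\psi v$, then expanding $|2\partial u-2u\,\partial\psi|^2$ and using $\|2\partial u\|_2=\|\nabla u\|_2$ gives
\begin{equation}\label{factor}
q_\psi[v]=\int|(i\nabla+A_\psi)u|^2\,dx-\int\nabla\psi\cdot\nabla|u|^2\,dx .
\end{equation}
All our inequalities are gauge invariant, and we fix $A=A_\phi$. Thus $Q_+[e^\phi v]=q_\phi[v]$. The functions $e^\phi v$ are dense in $H^1(\R^2)$ and $Q_+$ is continuous there, so by Fatou's lemma it is enough to prove Hardy inequalities for these functions. We treat only $\alpha>0$. The results for $Q_-$ and $\alpha<0$ follow on replacing $B$ by $-B$ and $u$ by $\bar u$.

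Let $g$ be a continuous function on a domain, and suppose that $g$ has a subharmonic minorant. We denote by $g_*$ the supremum of all such minorants. It is subharmonic, because its upper semicontinuous regularization is subharmonic \cite[Sec.~3.4]{ra} and still lies below $g$. Moreover, $g_*$ is harmonic in any open set where $g$ is. Indeed, the Poisson modification of $g_*$ in a closed disc contained in this set is again a subharmonic minorant of $g$.

Let $\mathcal S_\rho$ be the set of subharmonic functions $\psi$ on $\R^2$ which are harmonic for $|x|>\rho$ and for which $\phi-\psi$ is bounded. By \eqref{phi-asymp} it contains $\alpha\log_+(|x|/\rho)$. We define
\begin{equation}\label{delta}
\omega=\phi-\phi_*,\qquad\delta(B)=\sup_{\R^2}\omega,\qquad\delta(B;\rho)=\inf_{\psi\in\mathcal S_\rho}\osc(\phi-\psi).
\end{equation}
These quantities are finite, $\delta(B)=0$ if and only if $B\geq0$, and
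\begin{equation}\label{beats}
e^{-2\delta(B;\rho)}\,\geq\,\beta(B;\rho).
\end{equation}
Finally, let $\epsilon(\rho)$ be the infimum of $\|\phi-g\|_\infty$ over all $g\in C(\R^2)$ which are harmonic for $|x|>\rho$. Clearly $\epsilon(\rho)=0$ if $B$ vanishes outside $D_\rho$. In general $\epsilon(\rho)\to0$ as $\rho\to\infty$, as one sees from \eqref{phi-asymp} by interpolating between $\phi$ and $\alpha\log|x|$ in the annulus $\rho/2<|x|<\rho$. If $\|\phi-g\|_\infty\leq\epsilon$, then $\|\phi_*-g_*\|_\infty\leq\epsilon$, and $\psi=g_*-\epsilon\in\mathcal S_\rho$ satisfies
\begin{equation}\label{near-opt}
0\leq\phi-\psi\leq\omega+2\epsilon .
\end{equation}
On the other hand, $\psi+\inf(\phi-\psi)\leq\phi_*$ for every $\psi\in\mathcal S_\rho$. Therefore
\begin{equation}\label{delta-compare}
\delta(B)\,\leq\,\delta(B;\rho)\,\leq\,\delta(B)+2\epsilon(\rho).
\end{equation}

By \eqref{beats}, our first theorem contains \eqref{fk-bound}.

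\begin{theorem}\label{thm-main}
Under Assumption \ref{ass}, let $0<\alpha\notin\Z$. Then for every $\rho>0$
\begin{equation}\label{main}
\mu_\alpha^2\,e^{-2\delta(B;\rho)}\ \leq\ C(B;\rho)\ \leq\ \mu_\alpha^2 ,
\end{equation}
and
\begin{equation}\label{main-pointwise}
Q_+[u]\,\geq\,\mu_\alpha^2\,e^{-4\epsilon(\rho)}\int_{\R^2}\frac{e^{-2\omega(x)}}{\rho^2+|x|^2}\,|u|^2\,dx\qquad\forall\,u\in H^1(\R^2).
\end{equation}
In particular, $C(B;\rho)=\mu_\alpha^2$ if $B\geq0$ and $B$ vanishes outside $D_\rho$.
\end{theorem}

\begin{proof}
We write $\mu=\mu_\alpha$. The main point is the inequality
\begin{equation}\label{key}
q_\psi[v]\,\geq\,\mu^2\int_{\R^2}\frac{e^{2\psi}|v|^2}{\rho^2+|x|^2}\,dx\qquad\forall\,\psi\in\mathcal S_\rho,\quad v\in C_0^\infty(\R^2).
\end{equation}

\underline{Step 1: reduction.} The function $\psi-\alpha\log|x|$ is bounded and harmonic near infinity, so the measure $\Delta\psi$ has mass $2\pi\alpha$. Radial mollifications of $\psi$ at scale $s$ are smooth, subharmonic, and harmonic for $|x|>\rho+s$. Their Laplacians have the same mass, and they decrease to $\psi$ as $s\downarrow0$. By dominated convergence and scaling we may thus assume that $\rho=1$ and that $b=\Delta\psi\geq0$ is smooth, vanishes outside $D_1$ and has flux $\alpha$.

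Put $u=e^\psi v$ and $\Pi=\nabla-iA_\psi$. We use the coordinates $t=\log|x|$ and $\theta=\arg z$. For $|x|\geq1$ the field $A_\psi-\alpha\nabla\theta$ has zero curl and zero circulation, hence it equals $\nabla\chi$ with $\chi$ single valued. We expand
$$
e^{-i\chi}u=\frac1{\sqrt{2\pi}}\sum_{m\in\Z}u_m(t)\,e^{im\theta},\qquad t\geq0 .
$$
By \eqref{factor},
\begin{equation}\label{split}
q_\psi[v]=N+\sum_{m\in\Z}\int_0^\infty\!\big(|u_m'|^2+(m-\alpha)^2|u_m|^2\big)\,dt,\qquad N=\int_{D_1}\!\big(|\Pi u|^2+b|u|^2\big)\,dx .
\end{equation}
Let $n$ be the integer part of $\alpha$, let $c_m=u_m(0)$, and set
$$
Y=\sum_{m\neq n,n+1}|m-\alpha|\,|c_m|^2,\qquad X=N+Y,\qquad f(t)=\Big(\int_0^{2\pi}|u(e^{t+i\theta})|^2\,d\theta\Big)^{1/2},\quad t\in\R .
$$

\underline{Step 2: an estimate on the unit circle.} We claim that
\begin{equation}\label{trace}
X\,\geq\,\frac{\mu}{10}\,f(0)^2 .
\end{equation}
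The reason is that, if $X$ is small, the modes $n$ and $n+1$ must both be present. Their interference then prevents $|u|$ from being constant on the circle.

We may assume that $f(0)=1$ and $X<1$. Put $a_0=|c_n|^2$, $a_1=|c_{n+1}|^2$ and $M=a_0+a_1$. Then $0\leq 1-M\leq Y\leq X$, and in particular $M>0$. The current $j=\operatorname{Im}(\bar u\,\Pi u)$ satisfies
$$
\nabla\times j=2\operatorname{Im}\big(\overline{\Pi_1u}\,\Pi_2u\big)-b|u|^2 .
$$
Since $b\geq0$, Stokes' theorem gives
$$
\Big|\sum_{m\in\Z}(m-\alpha)|c_m|^2\Big|=\Big|\int_{D_1}\nabla\times j\,dx\Big|\leq N .
$$
With $\sigma=\alpha-n$ this implies $|(1-\sigma)a_1-\sigma a_0|\leq X$. Now
$$
(1-\sigma)a_1-\sigma a_0=a_1-\sigma M=(1-\sigma)M-a_0
$$
and $\mu=\min\{\sigma,1-\sigma\}\leq\frac12$. Hence
\begin{equation}\label{both}
\min\{a_0,a_1\}\,\geq\,\mu M-X\,\geq\,\mu-\tfrac32X .
\end{equation}

For a function $g$ on the unit circle let $g_{\rm odd}(\theta)=\frac12(g(\theta)-g(\theta+\pi))$, and let $\|\cdot\|$ be the norm of $L^2(0,2\pi)$. The harmonic extension of $g$ has Dirichlet integral $\sum_k|k||\hat g_k|^2\geq\|g_{\rm odd}\|^2$, where $\hat g_k$ are the orthonormal Fourier coefficients. By the Dirichlet principle and the diamagnetic inequality $|\nabla|u||\leq|\Pi u|$, we get $\|\,|u|_{\rm odd}\|^2\leq N$. The function
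$$
g(\theta)=(2\pi)^{-1/2}\,|c_n+c_{n+1}e^{i\theta}|
$$
satisfies $\|\,|u|-g\|^2\leq1-M\leq Y$. It follows that
$$
\|g_{\rm odd}\|^2\leq\big(\sqrt N+\sqrt Y\big)^2\leq2X .
$$
On the other hand, $2\pi g^2=M+2\sqrt{a_0a_1}\cos(\theta-\theta_0)$ for some $\theta_0$. Thus $(g(\theta)+g(\theta+\pi))^2\leq2M/\pi$, and
$$
g_{\rm odd}(\theta)^2=\frac{\big(g(\theta)^2-g(\theta+\pi)^2\big)^2}{4\big(g(\theta)+g(\theta+\pi)\big)^2}\,\geq\,\frac{a_0a_1}{2\pi M}\cos^2(\theta-\theta_0).
$$
Integrating and using \eqref{both} we find
$$
2X\,\geq\,\frac{a_0a_1}{2M}\,\geq\,\frac14\min\{a_0,a_1\}\,\geq\,\frac14\Big(\mu-\frac32X\Big),
$$
which proves \eqref{trace}.

\underline{Step 3: the lower bounds.} The Cauchy--Schwarz and diamagnetic inequalities give $N\geq\int_{-\infty}^0f'^2dt$, as well as $\sum_m|u_m'|^2\geq f'^2$ for a.e.\ $t>0$. If $m\neq n,n+1$, then $(m-\alpha)^2-\mu^2\geq\frac12(m-\alpha)^2$, and so
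$$
\int_0^\infty\Big(\tfrac12|u_m'|^2+\big((m-\alpha)^2-\mu^2\big)|u_m|^2\Big)\,dt\,\geq\,|m-\alpha|\int_0^\infty|u_m'u_m|\,dt\,\geq\,\tfrac12|m-\alpha|\,|c_m|^2 .
$$
Inserting these bounds in \eqref{split} we obtain
$$
q_\psi[v]\,\geq\,\frac12\int_\R f'^2\,dt+\mu^2\int_0^\infty f^2\,dt+\frac X2 .
$$
By \eqref{trace} and Lemma \ref{lem-1d}, the right hand side is at least
$$
\mu^2\int_\R\frac{e^{2t}}{1+e^{2t}}\,f^2\,dt=\mu^2\int_{\R^2}\frac{|u|^2}{1+|x|^2}\,dx .
$$
This proves \eqref{key}.

Now take any $\psi\in\mathcal S_\rho$ with $\psi\leq\phi$, and let $u=e^\phi v$. Then
\begin{equation}\label{transfer}
Q_+[u]=q_\phi[v]\,\geq\,q_\psi[v]\,\geq\,\mu^2\int_{\R^2}\frac{e^{-2(\phi-\psi)}}{\rho^2+|x|^2}\,|u|^2\,dx .
\end{equation}
Normalizing $\psi$ by $\inf(\phi-\psi)=0$ and optimizing, we get the lower bound in \eqref{main}. Choosing $\psi$ as in \eqref{near-opt}, we get \eqref{main-pointwise}.

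\underline{Step 4: the upper bound.} Let $m\in\Z$, let $\xi\in C_0^\infty(T,\infty)$ be real, and put $u=e^\phi\,\bar z^{-m}|x|^{m-\alpha}\xi(\log|x|)$. Since $\partial\bar z=0$, it follows from \eqref{phi-asymp} that as $T\to\infty$, uniformly in $\xi$,
\begin{equation}\label{test}
|u|=(1+o(1))\,|\xi|,\qquad Q_+[u]=(2\pi+o(1))\int\big(\xi'^2+(m-\alpha)^2\xi^2\big)\,dt .
\end{equation}
We take $|m-\alpha|=\mu$ and $\xi(t)=\xi_0(t/T)$ with $0\neq\xi_0\in C_0^\infty(1,2)$. Letting $T\to\infty$ gives $C(B;\rho)\leq\mu^2$.
\end{proof}

\subsection{\bf Optimality of the exponential factor}

We next show that neither the exponent in \eqref{main} nor the profile $e^{-2\omega}$ in \eqref{main-pointwise} can be substantially improved. For fixed $\rho$ we put
$$
\langle x\rangle=(\rho^2+|x|^2)^{1/2},\qquad\Lambda=1+\sup_{x\in\R^2}\langle x\rangle|\nabla\phi(x)|,\qquad U_x=D\big(x,\langle x\rangle/\Lambda\big).
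$$

\begin{theorem}\label{thm-upper}
Under Assumption \ref{ass}, let $0<\alpha\notin\Z$, $\rho>0$ and $y\in\R^2$. If $c>0$ and $Q_+[u]\geq c\int_{U_y}|u|^2dx$ for all $u\in H^1(\R^2)$, then
\begin{equation}\label{local-upper}
e^{\omega(y)}\,\leq\,e^2\Big(1+\frac{4\Lambda^2}{\rho\sqrt c}\Big).
\end{equation}
Consequently
\begin{equation}\label{upper}
C(B;\rho)\,\leq\,2^{12}\Lambda^4\inf_{y\in\R^2}\Big(1+\frac{|y|^2}{\rho^2}\Big)e^{-2\omega(y)} .
\end{equation}
If $B$ vanishes outside $D_\rho$, then \eqref{intro-two} holds.
\end{theorem}

The proof rests on a lemma which we state for a general domain, in view of Section \ref{sec-dirichlet}. Given a real $\psi\in C^1(\Omega)$, we call a disc $D(x,s)\Subset\Omega$ \emph{admissible} if $|\psi-\psi(x)|\leq1$ on it.

\begin{lemma}\label{lem-peak}
Let $D(y,\ell)$ be admissible. Suppose that $q_\psi[v]\geq c\int_{D(y,\ell)}e^{2\psi}|v|^2dx$ for some $c>0$ and all $v\in C_0^\infty(\Omega)$. Then there is a holomorphic function $F$ on $\Omega$ such that $F(y)=e^{\psi(y)}$ and
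\begin{equation}\label{peak}
|F(x)|\,e^{-\psi(x)}\,\leq\,e^2\Big(1+\frac{2(|x-y|+s)}{s\,\ell\sqrt c}\Big)
\end{equation}
whenever $D(x,s)$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $y=0$ and $\psi(0)=0$. Let $g=\ell^{-2}\mathbf 1_{D_\ell}$, so that $\|e^{-\psi}g\|_2\leq e\sqrt\pi/\ell$. By hypothesis,
$$
\Big|\int gv\,dx\Big|\,\leq\,K\,\|e^\psi\partial v\|_2\qquad\forall\,v\in C_0^\infty(\Omega),\qquad K=\frac{2e\sqrt\pi}{\ell\sqrt c}.
$$
The Hahn--Banach and Riesz theorems provide a function $f$ with $\|e^{-\psi}f\|_2\leq K$ and $\int gv=-\int\bar f\,\partial v$ for all such $v$. In other words, $\bar\partial f=g$ in $\Omega$.

The function $\zeta=(1-|z|^2/\ell^2)_+$ satisfies $\bar\partial\zeta=-zg$. Hence $F=\zeta+zf$ is holomorphic. Since $f-\bar z/\ell^2$ is holomorphic in $D_\ell$, $f$ is continuous at the origin, and so $F(0)=1$. Finally, $\zeta e^{-\psi}\leq e$, and the mean value property gives
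$$
|F(x)|\,e^{-\psi(x)}\,\leq\,\frac e{\pi s^2}\int_{D(x,s)}|F|\,e^{-\psi}\,\leq\,e\Big(e+\frac{|x|+s}{\sqrt\pi\,s}\,K\Big).
$$
This is \eqref{peak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
For $x'\in U_x$ we have $(1-\Lambda^{-1})\langle x\rangle\leq\langle x'\rangle\leq2\langle x\rangle$. Hence $|\nabla\phi(x')|\leq(\Lambda-1)/\langle x'\rangle\leq\Lambda/\langle x\rangle$, and all the discs $U_x$ are admissible for $\phi$. We apply Lemma \ref{lem-peak} with $\Omega=\R^2$, $\psi=\phi$, $\ell=\langle y\rangle/\Lambda$ and $s=\langle x\rangle/\Lambda$. Since $|x-y|\leq\langle x\rangle\langle y\rangle/\rho$,
$$
\frac{|x-y|+s}{s\,\ell}\,\leq\,\frac{\Lambda^2}{\rho}+\frac\Lambda{\langle y\rangle}\,\leq\,\frac{2\Lambda^2}\rho .
$$
Let $L$ be the right hand side of \eqref{local-upper}. Then $\log|F|-\log L$ is a subharmonic minorant of $\phi$ whose value at $y$ is $\phi(y)-\log L$. This proves \eqref{local-upper}.

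By \eqref{hardy} we can take $c=C/(4\langle y\rangle^2)$, where $C=C(B;\rho)$. Theorem \ref{thm-main} shows that $0<C\leq\frac14$, and therefore
$$
e^{\omega(y)}\,\leq\,e^2\Big(1+\frac{8\Lambda^2\langle y\rangle}{\rho\sqrt C}\Big)\,\leq\,\frac{17e^2}2\,\frac{\Lambda^2\langle y\rangle}{\rho\sqrt C}\,\leq\,\frac{64\Lambda^2\langle y\rangle}{\rho\sqrt C}.
$$
This is \eqref{upper}. If $B$ vanishes outside $D_\rho$, then $\omega$ is bounded and harmonic for $|x|>\rho$. By the maximum principle, $\delta(B)=\sup_{|y|\leq r}\omega(y)$ for every $r>\rho$. Letting $r\downarrow\rho$ we get $C\leq2^{13}\Lambda^4e^{-2\delta(B)}$. The other bounds in \eqref{intro-two} follow from \eqref{main} and \eqref{delta-compare}.
\end{proof}

\begin{corollary}\label{cor-strong}
Under Assumption \ref{ass}, let $\alpha>0$ and $\rho>0$. Then
$$
\lim\,\frac1\lambda\log C(\lambda B;\rho)=-2\delta(B)
$$
along any sequence $\lambda\to\infty$ for which $\log\mu_{\lambda\alpha}=o(\lambda)$.
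\end{corollary}

\begin{proof}
When $B$ is multiplied by $\lambda$, so are $\omega$, $\delta(B;\rho)$ and $\Lambda-1$. By \eqref{upper}, the upper limit is at most $-2\omega(y)$ for every $y$. For fixed $R\geq\rho$ we have
$$
C(\lambda B;\rho)\,\geq\,(\rho/R)^2\,C(\lambda B;R)\,\geq\,(\rho/R)^2\mu_{\lambda\alpha}^2\,e^{-2\lambda\delta(B;R)}.
$$
So the lower limit is at least $-2\delta(B;R)$, which tends to $-2\delta(B)$ as $R\to\infty$ by \eqref{delta-compare}.
\end{proof}

\subsection{\bf Sharp constants for fields of arbitrary sign}

The loss caused by the negative part $B_-=\max\{-B,0\}$ of the field can be moved entirely from the constant to the radius $\rho$. Let
$$
\Phi(r)=\frac1{2\pi}\int_{D_r}B\,dx .
$$

\begin{theorem}\label{thm-sharp}
Under Assumption \ref{ass}, let $0<\alpha\notin\Z$, and let $R>0$ be such that
\begin{equation}\label{R-cond}
\big|\Phi(|x|)-\alpha\big|+|x|^2B_-(x)\,\leq\,\frac1{8\log^2(|x|/R)}\qquad\text{for a.e. }|x|>R .
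\end{equation}
Put $\rho_0=R\exp\big((2\delta(B;R)+8)/\mu_\alpha\big)$. Then
\begin{equation}\label{sharp}
Q_+[u]\,\geq\,\mu_\alpha^2\int_{\R^2}\frac{|u|^2}{\max\{\rho_0,|x|\}^2}\,dx\qquad\forall\,u\in H^1(\R^2).
\end{equation}
In particular, $C(B;\rho)=\mu_\alpha^2$ for all $\rho\geq\rho_0$.
\end{theorem}

Condition \eqref{R-cond} is automatic if $B$ vanishes outside $D_R$. Its left hand side is $\mathcal O((\log|x|)^{1-\tau})$, so for $\tau>3$ it holds for all large $R$.

We deduce the theorem from a lemma which applies both to $Q_+$ and to the form $Q_0[u]=\|(i\nabla+A)u\|_2^2$. Let $S$ be a radial function which vanishes on $\overline{D_R}$ and is smooth, with positive radial derivative, for $|x|\geq R$. Let $w$ be equal to $|\nabla S|^2$ in $\Omega_R=\{|x|>R\}$ and to a positive constant in $D_R$.

\begin{lemma}\label{lem-improve}
Let $Q$ be $Q_+$ or $Q_0$. Suppose that for some $\eta>0$
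\begin{align}
Q[u]&\geq\eta\int w|u|^2\,dx&&\forall\,u\in C_0^\infty(\R^2),\label{hyp-a}\\
Q[u]&\geq\int\Big(1+\frac1{8S^2}\Big)w|u|^2\,dx&&\forall\,u\in C_0^\infty(\Omega_R).\label{hyp-b}
\end{align}
Then
$$
Q[u]\,\geq\,\int\min\Big\{1,\frac{\eta\,e^S}{304}\Big\}\,w|u|^2\,dx\qquad\forall\,u\in H^1(\R^2).
$$
\end{lemma}

\begin{proof}
We have $Q[u]=\|Pu\|_2^2$ with $P=2\partial-2\partial\phi$ or $P=i\nabla+A$. By \eqref{hyp-a}, $Q$ controls the local $L^2$ norms of $u$. Applying $\|\nabla\cdot\|_2=\|2\partial\cdot\|_2$ to cut-offs of $u$, we see that it controls the local $H^1$ norms as well. Hence the completion $\mathcal H$ of $C_0^\infty(\R^2)$ with respect to $Q$ is a Hilbert space contained in $H^1_{\rm loc}(\R^2)$, with norm $\|Pu\|_2$. Let $\mathcal H_0$ be the closure of $C_0^\infty(\Omega_R)$ in $\mathcal H$. By Fatou's lemma, \eqref{hyp-a} extends to $\mathcal H$ and \eqref{hyp-b} extends to $\mathcal H_0$.

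Given $u\in C_0^\infty(\R^2)$, we write $u=u_0+u_1$ with $u_0\in\mathcal H_0$ and $u_1\perp\mathcal H_0$. For $k>0$ let
$$
G=\exp\big(\tfrac34\min\{S,k\}\big)\ \ \text{for }|x|\leq R+k,
$$
extend $G$ continuously by a constant, and put $g=G-1$. The function $g$ is Lipschitz, vanishes on $D_R$, and has compactly supported gradient. Therefore multiplication by $g$ maps $\mathcal H$ continuously into $\mathcal H_0$. By orthogonality and the product rule,
$$
0=\operatorname{Re}\big(Pu_1,P(g^2u_1)\big)=Q[gu_1]-\int|\nabla g|^2|u_1|^2\,dx .
$$
Let $\|\cdot\|_w$ be the norm of $L^2(w\,dx)$. Since $|\nabla g|^2\leq\frac9{16}G^2w$, \eqref{hyp-b} yields $\|gu_1\|_w\leq\frac34\|Gu_1\|_w<\infty$. The triangle inequality then gives $\|Gu_1\|_w\leq4\|u_1\|_w$. Letting $k\to\infty$ and using \eqref{hyp-a}, we arrive at
\begin{equation}\label{agmon}
\int e^{3S/2}\,w|u_1|^2\,dx\,\leq\,\frac{16}\eta\,Q[u_1].
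\end{equation}
In $D_R$ we have $u=u_1$, while in $\Omega_R$
$$
|u|^2\leq\Big(1+\frac1{8S^2}\Big)|u_0|^2+(1+8S^2)|u_1|^2 .
$$
Moreover $1+8S^2\leq19\,e^{S/2}$, because $8S^2e^{-S/2}\leq128/e^2<18$. As $304=16\cdot19$, \eqref{hyp-b} and \eqref{agmon} imply
$$
\int\min\Big\{1,\frac{\eta\,e^S}{304}\Big\}\,w|u|^2\,dx\,\leq\,Q[u_0]+\frac\eta{16}\int e^{3S/2}w|u_1|^2\,dx\,\leq\,Q[u_0]+Q[u_1]=Q[u].
$$
The claim follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $\mu=\mu_\alpha$, $r=\max\{R,|x|\}$ and $t=\log(r/R)$. We take $S=\mu t$ and $w=\mu^2/r^2$. Since $R^2+|x|^2\leq2r^2$, Theorem \ref{thm-main} shows that \eqref{hyp-a} holds for $Q_+$ with $\eta=\frac12e^{-2\delta(B;R)}$. For later use we work with the smaller value $\eta=\frac14e^{-2\delta(B;R)}$.

To check \eqref{hyp-b} we argue as in \cite{lw}. On the circle of radius $r$, the tangential part of $i\nabla+A$ has the eigenvalues $(\Phi(r)-m)/r$, $m\in\Z$. We estimate the radial part by the diamagnetic inequality and \eqref{h-classical}. This gives, for $u\in C_0^\infty(\Omega_R)$,
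$$
Q_0[u]\,\geq\,\int\Big(\frac1{4t^2}+\dist(\Phi(r),\Z)^2\Big)\frac{|u|^2}{r^2}\,dx .
$$
Here $\dist(\Phi,\Z)^2\geq\mu^2-2\mu|\Phi-\alpha|\geq\mu^2-|\Phi-\alpha|$. By \eqref{R-cond}, both $Q_0[u]$ and $Q_+[u]$ are thus at least $\int(\mu^2+\frac1{8t^2})r^{-2}|u|^2dx$. This is \eqref{hyp-b}.

Since $4\cdot304<e^8$, we have $\eta e^S/304\geq(r/\rho_0)^\mu$. Inequality \eqref{sharp} now follows from Lemma \ref{lem-improve}, because $\min\{1,(r/\rho_0)^\mu\}\geq\min\{1,(r/\rho_0)^2\}$. The last statement follows from \eqref{sharp} and the upper bound in \eqref{main}.
\end{proof}

\begin{remark}
The radius must be exponentially large in $\delta(B)$. Indeed, if $C(\lambda B;\rho_\lambda)=\mu_{\lambda\alpha}^2$ with $\rho_\lambda\geq1$, then $C(\lambda B;1)\geq\mu_{\lambda\alpha}^2\rho_\lambda^{-2}$. Along the sequences of Corollary \ref{cor-strong} this forces $\log\rho_\lambda\geq\lambda\delta(B)-o(\lambda)$.
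\end{remark}

For integer flux, \cite[Thm.~2.4]{fk} provides a weight which behaves at infinity like $(|x|\log|x|)^{-2}$ times $\beta(B;\rho)\,\alpha/(4\alpha+\pi)$. We replace this coefficient by $1/4$. Let
$$
\kappa(R)=\beta(B;R)^{1/\alpha}\,e^{-2(1-1/\alpha)\delta(B)} .
$$
For $\alpha\geq1$ we have $\beta(B;R)\leq\kappa(R)\leq1$. Note that the first factor in $\kappa(R)$ does not change when $B$ is multiplied by a positive constant.

\begin{theorem}\label{thm-integer}
Under Assumption \ref{ass}, let $\alpha$ be a positive integer. Then for all $R>0$ and $u\in H^1(\R^2)$
\begin{equation}\label{int-1}
Q_+[u]\,\geq\,\frac{\kappa(R)}4\int_{\R^2}\frac{|u|^2}{|x|^2\big(1+|\log(|x|/R)|\big)^2}\,dx .
\end{equation}
Write $t=\log_+(|x|/R)$, and suppose that
\begin{equation}\label{R-cond-2}
|x|^2B_-(x)\,\leq\,\frac1{8(1+t)^2\log^2(1+t)}\qquad\text{for a.e. }|x|>R,
\end{equation}
which is true for all large $R$. Then, with $a=e^{13}\kappa(R)^{-2}$,
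\begin{equation}\label{int-2}
Q_+[u]\,\geq\,\frac14\int_{\R^2}\frac{|u|^2}{\max\{R,|x|\}^2\,(a+t)^2}\,dx\qquad\forall\,u\in H^1(\R^2).
\end{equation}
The constant $1/4$ in \eqref{int-2} cannot be increased for any choice of $a>0$ and $R$.
\end{theorem}

\begin{proof}
Let $\psi=(1-\frac1\alpha)\phi_*+\log_+(|x|/R)$. Then
$$
\phi-\psi=\Big(1-\frac1\alpha\Big)\omega+\frac1\alpha\big(\phi-\alpha\log_+(|x|/R)\big),
$$
so that $e^{-2\osc(\phi-\psi)}\geq\kappa(R)$. Replace $\phi_*$ for the moment by a mollification, and let $u=e^\psi v$ with $v\in C_0^\infty(\R^2)$. The measure $\Delta\psi$ dominates the measure $d\theta$ on the circle $|x|=R$. Hence \eqref{factor}, the diamagnetic inequality and \eqref{h-robin} give
$$
q_\psi[v]\,\geq\,\int_{\R^2}|\nabla|u||^2\,dx+\int_0^{2\pi}|u(Re^{i\theta})|^2\,d\theta\,\geq\,\frac14\int_{\R^2}\frac{e^{2\psi}|v|^2}{|x|^2(1+|\log(|x|/R)|)^2}\,dx .
$$
We remove the mollification by dominated convergence. Then \eqref{int-1} follows as in \eqref{transfer}.

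Next we apply Lemma \ref{lem-improve} with
$$
S=\tfrac12\log(1+t),\qquad w=\tfrac14\max\{R,|x|\}^{-2}(1+t)^{-2},\qquad\eta=\tfrac12\kappa(R).
$$
Since $|x|(1+\log(R/|x|))\leq R$ in $D_R$, \eqref{int-1} implies \eqref{hyp-a}, even with $2\eta$ in place of $\eta$. Hypothesis \eqref{hyp-b} holds for both $Q_+$ and $Q_0$ by the diamagnetic inequality, \eqref{h-log} and \eqref{R-cond-2}. As $608^2<e^{13}$,
$$
\min\Big\{1,\frac{\eta e^S}{304}\Big\}\,\geq\,\min\Big\{1,\frac{1+t}a\Big\}^{1/2}\,\geq\,\Big(\frac{1+t}{a+t}\Big)^2,
$$
and \eqref{int-2} follows. The optimality of $1/4$ is a consequence of \eqref{test} with $m=\alpha$, since the constant in \eqref{h-classical} is sharp on every half-line $(T,\infty)$.
\end{proof}

\subsection{\bf Radial examples}

We compare \eqref{intro-two} with \eqref{fk-bound} for $\rho=1$ and $0<\alpha\notin\Z$.

For the constant field $B=2\alpha\mathbf 1_{D_1}$ we have $\phi=\frac\alpha2(|x|^2-1)$ in $D_1$. Thus \eqref{fk-bound} gives the lower bound $\mu_\alpha^2e^{-\alpha}$, whereas $C(B;1)=\mu_\alpha^2$.

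For the sign-changing field $B=\frac{2\alpha}3(8|x|^2-1)\mathbf 1_{D_1}$ we have $\phi=\frac\alpha3(|x|^2-\frac14)^2-\frac{3\alpha}{16}$ in $D_1$. The function equal to $-\frac{3\alpha}{16}$ in $D_{1/2}$ and to $\phi$ elsewhere is subharmonic, and by the maximum principle it is $\phi_*$. Hence $\delta(B)=\alpha/48$ and
$$
\mu_\alpha^2\,e^{-\alpha/24}\,\leq\,C(B;1)\,\leq\,{\rm const}\,(1+\alpha)^4e^{-\alpha/24}.
$$
Here \eqref{fk-bound} gives the lower bound $\mu_\alpha^2e^{-3\alpha/8}$.

Our last example shows that the condition $\tau>3$ in \eqref{intro-sharp} is optimal.

\begin{proposition}\label{prop-tau}
For every $\alpha\in(0,\frac12]$ there is a field $B\geq0$ of flux $\alpha$ which satisfies Assumption \ref{ass} with $\tau=3$, and for which $C(B;\rho)<\mu_\alpha^2$ for all $\rho>0$.
\end{proposition}

\begin{proof}
Let $t=\log|x|$ and $t_0=1/(\sqrt2\,\alpha)$. Put $B=(\alpha|x|^2t^3)^{-1}$ for $t>t_0$, and $B=0$ otherwise. Then $\Phi=\alpha-1/(2\alpha t^2)$ for $t>t_0$. For $u=\xi(t)$ with real $\xi\in C_0^\infty(T,\infty)$, $T>t_0$, we obtain
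$$
Q_+[u]-\alpha^2\int\frac{|u|^2}{\rho^2+|x|^2}\,dx=2\pi\int\big(\xi'^2+V\xi^2\big)\,dt,
$$
where
$$
V=\Phi^2+\frac1{\alpha t^3}-\frac{\alpha^2e^{2t}}{\rho^2+e^{2t}}=-\frac1{t^2}+\mathcal O(t^{-3}).
$$
For large $T$ we have $V\leq-1/(2t^2)$ on $(T,\infty)$. Since the constant in \eqref{h-classical} is sharp there, the integral is negative for some $\xi$.
\end{proof}

\subsection{\bf The magnetic Laplacian}

In \cite{fk} the passage from $Q_+$ to $Q_0$ costs a factor $1/2$. For the inequalities with sharp constants there is no such loss.

\begin{corollary}\label{cor-schr}
Under the respective hypotheses, \eqref{sharp} and \eqref{int-2} remain valid with $Q_+[u]$ replaced by $\int_{\R^2}|(i\nabla+A)u|^2dx$. The constants $\mu_\alpha^2$ and $1/4$ are again sharp.
\end{corollary}

\begin{proof}
Applying \eqref{factor} to $-\phi$ and $\bar u$ shows that $Q_-\geq0$. Hence $Q_0=\frac12(Q_++Q_-)\geq\frac12Q_+$, and $Q_0$ satisfies \eqref{hyp-a} with the values of $\eta$ used in the two proofs. Hypothesis \eqref{hyp-b} was checked there for $Q_0$ as well, so Lemma \ref{lem-improve} gives the same conclusions. Sharpness follows as before, because the functions in \eqref{test} satisfy $\int|B||u|^2dx=o(1)\int t^{-2}\xi^2dt$.
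\end{proof}

\section{\bf The Dirichlet Pauli operator}\label{sec-dirichlet}

Let $\Omega\subset\R^2$ be a bounded domain, with no condition on its boundary. In this section $\phi\in C^1(\Omega)$ is any bounded real function, $A=A_\phi$ and $B=\Delta\phi$. By \eqref{factor}, the Dirichlet ground state energy of $(i\nabla+\lambda A)^2+\lambda B$ is
$$
E(\lambda)=\inf_{0\neq v\in C_0^\infty(\Omega)}\frac{q_{\lambda\phi}[v]}{\int_\Omega e^{2\lambda\phi}|v|^2\,dx}.
$$
The other spin component corresponds to $-\phi$.

For fields of one sign the exponential rate of $E(\lambda)$ as $\lambda\to\infty$ was found in \cite{ekp,hs}, and finer estimates are given in \cite{blrs}. For sign-changing fields there is the lower bound $E(\lambda)\geq E(0)e^{-2\lambda\osc\phi}$ of \cite{ekp}. The upper bounds of \cite{hks} match it in special cases, and the general case is stated there as an open problem. Let $\phi_*$ now denote the greatest subharmonic minorant of $\phi$ in $\Omega$, and put
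$$
\delta_\Omega=\sup_\Omega\,(\phi-\phi_*).
$$

\begin{theorem}\label{thm-dirichlet}
We have $E(\lambda)\geq E(0)\,e^{-2\lambda\delta_\Omega}$ for all $\lambda>0$, and
$$
\lim_{\lambda\to\infty}\frac1\lambda\log E(\lambda)=-2\delta_\Omega .
$$
\end{theorem}

\begin{proof}
Let $v\in C_0^\infty(\Omega)$. If $\psi$ is smooth and subharmonic near the support of $v$, then \eqref{factor} and the diamagnetic inequality give $q_\psi[v]\geq E(0)\int e^{2\psi}|v|^2dx$. By mollification the same holds for $\psi=\lambda\phi_*$. Since $\phi-\delta_\Omega\leq\phi_*\leq\phi$, the lower bound follows.

A fixed test function $u=e^{\lambda\phi}v$ shows that $E(\lambda)=\mathcal O(\lambda^2)$. This settles the case $\delta_\Omega=0$. It remains to prove the following: if $\gamma\geq0$ and $E(\lambda_j)\geq e^{-2\gamma\lambda_j}$ along a sequence $\lambda_j\to\infty$, then $\delta_\Omega\leq\gamma$.

Fix $y\in\Omega$. For every compact $K\subset\Omega$ there is $s_K>0$ such that the discs $D(x,s_K/\lambda)$ with $x\in K$ and $\lambda\geq1$ are admissible for $\lambda\phi$. We apply Lemma \ref{lem-peak} with $\psi=\lambda_j\phi$, $\ell=s_{\{y\}}/\lambda_j$ and $c=e^{-2\gamma\lambda_j}$, and call the resulting function $F_j$. The functions $\psi_j=\lambda_j^{-1}\log|F_j|$ are subharmonic and satisfy
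$$
\psi_j(y)=\phi(y),\qquad\psi_j\leq\phi+\gamma+\mathcal O\Big(\frac{\log\lambda_j}{\lambda_j}\Big)\quad\text{locally uniformly in }\Omega .
$$
For a sequence of subharmonic functions which is locally bounded above, the upper semicontinuous regularization $\psi$ of $\limsup_j\psi_j$ is subharmonic \cite[Sec.~3.4]{ra}. Here $\psi(y)\geq\phi(y)$, and $\psi\leq\phi+\gamma$ because $\phi$ is continuous. Therefore $\phi_*(y)\geq\phi(y)-\gamma$. Since $y$ was arbitrary, $\delta_\Omega\leq\gamma$.
\end{proof}

\appendix

\section{\bf Inequalities on the line}\label{sec-app}

All functions below are real and locally absolutely continuous, with square integrable derivative.

\begin{lemma}\label{lem-1d}
Let $0<\mu\leq\frac12$, and let $f$ be defined on $\R$ and square integrable on $(0,\infty)$. Then
$$
\frac12\int_\R f'^2\,dt+\mu^2\int_0^\infty f^2\,dt+\frac\mu{20}f(0)^2\,\geq\,\mu^2\int_\R\frac{e^{2t}}{1+e^{2t}}\,f^2\,dt .
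$$
\end{lemma}

\begin{proof}
We have to estimate
$$
I=\int_\R\frac{e^{2t}}{1+e^{2t}}\,f^2\,dt-\int_0^\infty f^2\,dt=\int_0^\infty\frac{f(-t)^2-f(t)^2}{1+e^{2t}}\,dt .
$$
For $t>0$,
$$
f(-t)^2-f(t)^2\leq2f(0)\big(f(-t)-f(t)\big)+\big(f(-t)-f(0)\big)^2\leq2|f(0)|\int_{-t}^t|f'|\,ds+t\,\|f'\|_2^2 .
$$
Using $(1+e^{2t})^{-1}\leq e^{-2t}$ we get
$$
I\,\leq\,|f(0)|\int_\R e^{-2|s|}|f'(s)|\,ds+\tfrac14\|f'\|_2^2\,\leq\,\tfrac1{\sqrt2}\,|f(0)|\,\|f'\|_2+\tfrac14\|f'\|_2^2 .
$$
Hence $\mu^2I\leq(\frac7{16}+\frac1{16})\|f'\|_2^2+\frac27\mu^4f(0)^2$. Since $\frac27\mu^4\leq\frac\mu{28}$, the claim follows.
\end{proof}

We also need three classical inequalities. If $f$ has compact support in $(0,\infty)$, then
\begin{align}
\int_0^\infty f'^2\,dt&\,\geq\,\frac14\int_0^\infty\frac{f^2}{t^2}\,dt,\label{h-classical}\\
\int_0^\infty f'^2\,dt&\,\geq\,\frac14\int_0^\infty\Big(1+\frac1{\log^2(1+t)}\Big)\frac{f^2}{(1+t)^2}\,dt .\label{h-log}
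\end{align}
The first is Hardy's inequality. By dilation, its constant is sharp on $C_0^\infty(T,\infty)$ for every $T>0$. The second reduces to the first under the substitution $f(t)=\sqrt{1+t}\;g(\log(1+t))$. Finally, if $f$ is bounded on $\R$, then
\begin{equation}\label{h-robin}
\int_\R f'^2\,dt+f(0)^2\,\geq\,\frac14\int_\R\frac{f^2}{(1+|t|)^2}\,dt .
\end{equation}
This follows by expanding $\int_0^\infty\big(f'-\frac f{2(1+t)}\big)^2dt\geq0$, integrating by parts, and adding the same inequality for $f(-t)$.

\end{document}
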